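\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Clique numbers of squares of line graphs:\\ the sharp Ore-degree bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong clique of a graph $G$ is a clique in the square of its line graph. Using a polynomial method of Motzkin--Straus type, we prove that a strong clique has at most $\frac{5}{16}\sigma^2$ edges, where $\sigma$ is the average of $\deg_G(u)+\deg_G(v)$ over its edges $uv$. Equality holds exactly for balanced blow-ups of the pentagon. In particular, we determine the optimal constant in the Ore-degree problem for strong cliques studied by Faron and Postle and by Kumar, Mohar and Pragada. The theorem strengthens the bound $\frac54\Delta^2$, conjectured by Faudree, Gy\'arf\'as, Schelp and Tuza and recently obtained with flag algebras, and its proof needs no computer. For bipartite strong cliques we show that the optimal constant in terms of $\sigma$ is $\frac9{32}$.
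\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with line graph $L(G)$. A set $K\subseteq E$ is a \emph{strong clique} if any two of its edges share an endpoint or are joined by an edge of $G$. Equivalently, $K$ is a clique of $L(G)^2$. The \emph{strong clique index} and the \emph{strong chromatic index} are
\[
\omega_2(L(G))=\omega(L(G)^2),\qquad \chi_2(L(G))=\chi(L(G)^2).
\]
Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi_2(L(G))\le\frac54\Delta^2$ for graphs of maximum degree $\Delta$; see~\cite{Erdos}. In 1990, Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} asked for the same bound on $\omega_2(L(G))$. Blow-ups of $C_5$ attain it.

Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT} proved the clique bound when $K$ is the whole edge set. For general strong cliques, the coefficient was lowered to $1.74$ for large $\Delta$~\cite{BJ}, and then to $\frac32$~\cite{SN}, $\frac43$~\cite{FP} and $\frac{2607}{1987}$~\cite{KMP}. Triangle-free graphs were settled in~\cite{CKP}. Very recently, Lu, Qiao, Ying and Song~\cite{LQYS} reached $\frac54$ by a weighted flag algebra method.

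Since $L(G)^2$ is determined by $L(G)$, it is natural to ask for a bound in terms of the degrees of $L(G)$. The relevant parameter is the \emph{Ore-degree}
\[
\theta(G):=\max_{uv\in E}\big(\deg(u)+\deg(v)\big)=\Delta(L(G))+2 .
\]
It is at most $2\Delta$, and it can be as small as $\Delta+1$. Chen, Huang, Yu and Zhou~\cite{CHYZ} proposed an Ore-degree form of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture, with leading term $\frac5{16}\theta^2$. For colourings, Wang~\cite{Wang} has obtained $0.33332\,\theta^2$ when $\theta$ is large. For cliques, Faron and Postle~\cite{FP} proved the bound $\frac13\theta^2$. They also showed that $\frac5{16}\theta^2$ would follow from a conjectured bound with constant $\frac14$ for bipartite strong cliques. The improvement of Kumar, Mohar and Pragada~\cite{KMP} follows this route, and corresponds to constants of about $0.328$ in general and $0.312$ in the bipartite case. The theorem of~\cite{LQYS} concerns the maximum degree and does not determine the Ore-degree constant. Spectral bounds for powers of line graphs were given by Abiad, Coutinho, Kumar, Juliano and Tait~\cite{ACKJT}.

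In this paper, we show that the constant for cliques is $\frac5{16}$, and that it suffices to control the degrees on average. For a non-empty set $K\subseteq E$, put
\[
\sigma(K):=\frac1{|K|}\sum_{uv\in K}\big(\deg_G(u)+\deg_G(v)\big).
\]
Our main result (Theorem~\ref{thm:main}) states that every non-empty strong clique satisfies
\[
|K|\le\frac5{16}\,\sigma(K)^2,
\]
and characterises equality. In particular, $\omega_2(L(G))\le\frac5{16}\theta(G)^2\le\frac54\Delta^2$.

What separates the general problem from the case treated in~\cite{CGTT} is that two edges of $K$ may be joined by an edge outside $K$. Passing to the average removes this obstacle. In Section~\ref{sec:sym} we express the averaged inequality as a bound on a cubic polynomial in vertex weights. This polynomial is convex when weight is moved along an edge outside $K$. As in the theorem of Motzkin and Straus~\cite{MS}, all such edges can therefore be eliminated.

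The resulting weighted graph no longer satisfies the original degree constraints, and the rest of the proof restores control of its degrees. In Section~\ref{sec:nopent} we treat strong cliques without induced pentagons, for which the optimal constant is $\frac9{32}$. In Section~\ref{sec:reg} we show that a maximiser with a large value must be regular. The key point is that, at a maximiser, the centred degree vector is either zero or an eigenvector of the random walk with eigenvalue $-\frac12$. In Section~\ref{sec:main} we apply~\cite{CGTT} to the regular case and deduce the main theorem, together with a spectral consequence.

\section{Notation and background}

We write $u\sim v$ for adjacent vertices, $N(v)$ for the open neighbourhood of $v$, and $G[U]$ for the subgraph induced by $U$. A graph is \emph{$2K_2$-free} if it has no induced matching of size two, that is, if its edge set is a strong clique. A \emph{blow-up} of a graph replaces each vertex by a non-empty independent set, called a \emph{class}, and each edge by a complete bipartite graph. It is \emph{balanced} if all classes have the same size. Blow-ups of $2K_2$-free graphs are $2K_2$-free. We use the following classical result.

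\begin{theorem}[\cite{CGTT}]\label{thm:CGTT}
Let $D\ge2$ be even. A connected $2K_2$-free graph of maximum degree $D$ has at most $\frac54D^2$ edges, with equality if and only if it is a balanced blow-up of $C_5$.
\end{theorem}

A \emph{weighting} of $G$ is a vector $x\in\mathbb R_{\ge0}^{V}$, and $\supp x$ is its support. For $U\subseteq V$ and $e=uv\in E$, we write $x(U)=\sum_{v\in U}x_v$ and $x_e=x_ux_v$. The \emph{weighted degree} of $v$ and the \emph{total edge weight} are
\[
a_v=a_v(x):=x(N(v)),\qquad m=m(G,x):=\sum_{e\in E}x_e=\frac12\sum_{v\in V}x_va_v.
\]
For $K\subseteq E$, define
\[
P_K(x):=\sum_{uv\in K}x_ux_v\,(3-a_u-a_v).
\]
Weighted degrees are always taken in the whole graph, so edges outside $K$ contribute to them. If $K\neq\emptyset$, then
\begin{equation}\label{eq:constant}
P_K\Big(\frac{2}{\sigma(K)}\mathbf 1\Big)=\frac{4|K|}{\sigma(K)^2}.
\end{equation}
Our aim is thus to prove that $P_K\le\frac54$ for every strong clique $K$.

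\section{Symmetrisation}\label{sec:sym}

We first note that $P_K$ attains its maximum over all weightings. Indeed, if $x_v>3$, then the term of every edge at $v$ is non-positive. Setting $x_v=0$ removes these terms and decreases no other term. Hence we may restrict attention to the compact set $[0,3]^V$.

\begin{lemma}\label{lem:convex}
Let $uv\in E\setminus K$, and let $x^t$ be obtained from a weighting $x$ by adding $t$ to $x_u$ and subtracting $t$ from $x_v$. Then $P_K(x^t)$ is a polynomial of degree at most two in $t$, and the coefficient of $t^2$ is
\begin{equation}\label{eq:coefficient}
\sum_{p:\ up\in K,\ p\sim v}x_p+\sum_{p:\ vp\in K,\ p\sim u}x_p .
\end{equation}
In particular, $P_K(x^t)$ is convex in $t$.
\end{lemma}

\begin{proof}
The term of an edge containing neither $u$ nor $v$ is affine in $t$. Let $up\in K$, so that $p\ne v$. The weighted degree of $u$ decreases by $t$. That of $p$ increases by $t$ if $p\nsim v$, and is unchanged if $p\sim v$. Thus the term of $up$ is
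\[
x_p(x_u+t)(3-a_u-a_p)\qquad\text{or}\qquad x_p(x_u+t)(3-a_u-a_p+t),
\]
respectively. Edges at $v$ are handled in the same way, with $-t$ in place of $t$.
\end{proof}

We call $(H,x)$ an \emph{optimal pair} if $H$ is a non-empty $2K_2$-free graph without isolated vertices, all entries of $x$ are positive, and $x$ maximises $P_{E(H)}$ over all weightings of $H$.

\begin{lemma}\label{lem:reduce}
Let $K$ be a non-empty strong clique of $G$. There is an optimal pair $(H,x)$ such that $H$ is an induced subgraph of $G$, $E(H)\subseteq K$, and $P_{E(H)}(x)=\max P_K$.
\end{lemma}

\begin{proof}
Choose a maximiser $x$ of $P_K$ with smallest support, and put $H=G[\supp x]$. The maximum is positive by \eqref{eq:constant}, so $H$ has an edge. By minimality, it has no isolated vertices.

Suppose that $uv\in E(H)\setminus K$. The convex function $P_K(x^t)$ on $[-x_u,x_v]$ has a maximum at the interior point $0$, and so it is constant. Then $t=x_v$ gives a maximiser with smaller support, a contradiction. Hence $E(H)\subseteq K$. Since $H$ is induced and $K$ is a strong clique, $H$ is $2K_2$-free. Finally, $P_K$ and $P_{E(H)}$ agree on weightings supported on $V(H)$.
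\end{proof}

The first-order conditions at an optimal pair take a simple form.

\begin{lemma}\label{lem:stationary}
Let $(H,x)$ be an optimal pair. For every vertex $v$,
\begin{equation}\label{eq:stationary}
\sum_{u\sim v}x_ua_u=\frac{a_v(3-a_v)}2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\sum_{uv\in E(H)}x_ux_v(a_u+a_v)=\sum_vx_va_v^2=2m\qquad\text{and}\qquad P_{E(H)}(x)=m .
\end{equation}
\end{lemma}

\begin{proof}
For every weighting of $H$, we have
\begin{equation}\label{eq:vertexform}
P_{E(H)}(x)=\frac32\sum_vx_va_v-\sum_vx_va_v^2 .
\end{equation}
The partial derivative with respect to $x_v$ is $3a_v-a_v^2-2\sum_{u\sim v}x_ua_u$. It vanishes at a positive maximiser, which gives \eqref{eq:stationary}. Multiplying \eqref{eq:stationary} by $x_v$ and summing over $v$, we get $\sum_vx_va_v^2=3m-\frac12\sum_vx_va_v^2$. This and \eqref{eq:vertexform} give \eqref{eq:mean}.
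\end{proof}

\section{Strong cliques without induced pentagons}\label{sec:nopent}

In this section and the next, we split the edges according to whether they meet the neighbourhood of a chosen vertex. This decomposition is standard in the subject; see~\cite{SN,FP,CKP}. In particular, the next lemma is close in spirit to the treatment of graphs with no $C_5$ subgraph in~\cite{CKP}.

\begin{lemma}\label{lem:cover}
Let $H$ be a $2K_2$-free graph with no induced $C_5$, let $x$ be a positive weighting, and let $z$ be a vertex of largest weighted degree. Then
\[
m(H,x)\le\sum_{v\sim z}x_va_v .
\]
\end{lemma}

\begin{proof}
We use induction on the order of $H$, and may assume that $H$ has an edge. Put $N=N(z)$ and $F=H-N$. Since
\[
m(H,x)=\sum_{v\in N}x_va_v-m(H[N],x)+m(F,x),
\]
it suffices to show that $m(F,x)\le m(H[N],x)$. We may assume that $F$ has an edge.

Write $b_v$ for weighted degrees in $F$. Choose $u$ with $b_u$ largest, and then a neighbour $v$ of $u$ in $F$ with $b_v$ largest. By induction, $m(F,x)\le b_ub_v$. Let $U=N\setminus N(u)$ and $W=N\setminus N(v)$. Since $a_u,a_v\le a_z=x(N)$, we have $b_u\le x(U)$ and $b_v\le x(W)$.

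For $p\in N$, the edges $zp$ and $uv$ are joined, so $p$ is adjacent to $u$ or $v$. Hence $U$ and $W$ are disjoint. If $p\in U$ and $q\in W$ were non-adjacent, then $z,p,v,u,q$ would induce a $C_5$. Therefore $m(H[N],x)\ge x(U)x(W)\ge b_ub_v$, as required.
\end{proof}

\begin{theorem}\label{thm:nopent}
Let $K$ be a strong clique of $G$ that does not contain the edge set of an induced $C_5$ of $G$. Then $P_K(x)\le\frac98$ for every weighting $x$. In particular, if $K\neq\emptyset$, then
\[
|K|\le\frac9{32}\,\sigma(K)^2 .
\]
\end{theorem}

\begin{proof}
We may assume that $K\ne\emptyset$. The graph $H$ in Lemma~\ref{lem:reduce} has no induced $C_5$. By Lemmas~\ref{lem:stationary} and~\ref{lem:cover}, some vertex $z$ satisfies
\[
\max P_K=m\le\frac{a_z(3-a_z)}2\le\frac98 .
\]
The second assertion follows from \eqref{eq:constant}.
\end{proof}

Theorem~\ref{thm:nopent} applies whenever the edges of $K$ form a bipartite graph, with no assumption on $G$. The following family shows that its constant is optimal.

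\textbf{Half graphs:} Join $u_i$ to $v_j$ whenever $i+j\le n+1$, where $1\le i,j\le n$. The neighbourhoods on each side are nested, so the edge set $K$ is a strong clique. Here $|K|=n(n+1)/2$ and $\sigma(K)=2(2n+1)/3$. Thus $|K|/\sigma(K)^2\to\frac9{32}$.

\section{Regularity of optimal pairs}\label{sec:reg}

We now show that an optimal pair with $m\ge\frac54$ has all weighted degrees equal to $1$. We compare $x$ with two kinds of weightings. The first deletes a neighbourhood, and shows that no weighted degree is much smaller than $1$.

\begin{lemma}\label{lem:mindegree}
Let $(H,x)$ be an optimal pair with $m\ge\frac54$. Then $m<\frac43$, and $a_v>\frac67$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of smallest weighted degree $a=a_z$. By \eqref{eq:mean}, we have $0<a\le1$. Put
\[
N=N(z),\qquad s=2-a,\qquad \lambda=\frac2s,\qquad \bar a=\frac{s+1}2 .
\]
For $v\in N$, let $\xi_v=a_v-\bar a$. Then $\sum_{v\in N}x_v\xi_v=0$ by \eqref{eq:stationary}. Write $\Xi=\sum_{v\in N}x_v\xi_v^2$. Let $F$ be the set of edges with no endpoint in $N$, and $I$ the set of edges with both endpoints in $N$. For each edge $uv$, define
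\[
c_{uv}:=1+\lambda(2-a_u-a_v)=3-\lambda(a_u+a_v-a).
\]
We estimate $\sum_{e\in F}x_ec_e$ from both sides.

\textbf{Lower bound.} By \eqref{eq:mean}, $\sum_{e\in E(H)}x_ec_e=m$. By \eqref{eq:stationary}, every vertex $v$ satisfies
$\sum_{u\sim v}x_uc_{uv}=a_v+\frac\lambda2a_v(1-a_v)$. Hence
\begin{equation}\label{eq:near}
\sum_{v\in N}x_v\sum_{u\sim v}x_uc_{uv}
=a\bar a\Big(1+\frac\lambda2(1-\bar a)\Big)-\frac\lambda2\Xi
=\frac{a(s+1)^2}{4s}-\frac\lambda2\Xi .
\end{equation}
This sum counts the edges of $I$ twice, and the other edges outside $F$ once. For $uv\in I$, we have
\[
c_{uv}=\lambda\Big(\frac a2-\xi_u-\xi_v\Big)\ge-\frac{\lambda}{2a}(\xi_u+\xi_v)^2,
\]
because $(\xi_u+\xi_v-a)^2\ge0$. Extending the sum to all ordered pairs in $N$, we get
\[
\sum_{e\in I}x_ec_e\ge-\frac\lambda{4a}\sum_{u,v\in N}x_ux_v(\xi_u+\xi_v)^2=-\frac\lambda2\Xi .
\]
Subtract \eqref{eq:near} from $m$ and add the sum over $I$. The terms in $\Xi$ cancel, leaving
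\begin{equation}\label{eq:farlower}
\sum_{e\in F}x_ec_e\ge m-\frac{a(s+1)^2}{4s}.
\end{equation}

\textbf{Upper bound.} Let $x'$ equal $0$ on $N$ and $\lambda x$ elsewhere. For $e=uv\in F$, put
\[
o_e=x\big(N\cap N(u)\cap N(v)\big),\qquad c'_e=3-a_u(x')-a_v(x').
\]
Since $H$ is $2K_2$-free, every vertex of $N$ is adjacent to $u$ or $v$. Therefore $c'_e=c_e+\lambda o_e$. Clearly $c'_e\le3$. The optimality of $x$ gives
\begin{equation}\label{eq:all}
\lambda^2\sum_{e\in F}x_ec'_e=P_{E(H)}(x')\le m .
\end{equation}
For $p\in N$, let $F_p$ consist of the edges of $F$ with exactly one endpoint adjacent to $p$. This is a bipartite strong clique of $H$, so $P_{F_p}(x')\le\frac98$ by Theorem~\ref{thm:nopent}. Averaging over $p\in N$ with probabilities $x_p/a$, we obtain
\begin{equation}\label{eq:bip}
\lambda^2\sum_{e\in F}x_e\Big(1-\frac{o_e}a\Big)c'_e\le\frac98 .
\end{equation}
Let $\rho=\lambda a/3$, so that $0<\rho\le\frac23$. For $e\in F$,
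\[
(1-\rho)c'_e+\rho\Big(1-\frac{o_e}a\Big)c'_e=c'_e-\frac{\lambda o_e c'_e}3\ge c'_e-\lambda o_e=c_e .
\]
Thus \eqref{eq:all} and \eqref{eq:bip} imply
\begin{equation}\label{eq:farupper}
\lambda^2\sum_{e\in F}x_ec_e\le(1-\rho)m+\frac98\rho .
\end{equation}

We now combine \eqref{eq:farlower} and \eqref{eq:farupper}. Using $\lambda^2-1=a(s+2)/s^2$ and $\rho=2a/(3s)$, and multiplying by $s^3/a$, we arrive at
\[
m\Big(\frac53s^2+2s\Big)\le\frac74s^2+2s+1 .
\]
If $m\ge\frac43$, this gives $\frac{17}{36}s^2+\frac23s\le1$, which is false for $s\ge1$. Since $m\ge\frac54$, it also gives $2s^2+3s\le6$. Hence $s<\frac87$, that is, $a>\frac67$.
\end{proof}

The second comparison perturbs $x$ along its own degree vector. Put $\delta_v=a_v-1$, and let $\E$ denote expectation with respect to the probabilities $x_va_v/(2m)$ on $V(H)$. Lemma~\ref{lem:stationary} says that
\begin{equation}\label{eq:eigen}
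\E\,\delta=0\qquad\text{and}\qquad \frac1{a_v}\sum_{u\sim v}x_u\delta_u=-\frac{\delta_v}2\quad\text{for every }v .
\end{equation}
Write $M_j=\E\,\delta^j$.

\begin{lemma}\label{lem:moments}
Let $(H,x)$ be an optimal pair with $m\ge\frac54$. Then $M_4\ge\frac{35}8M_2^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mindegree} gives $\delta_v>-\frac17$ for all $v$, and then \eqref{eq:eigen} gives $\delta_v<\frac27$ for all $v$. Hence $y_v=x_v(1+t\delta_v)$ is a positive weighting for every $t\in[-\frac72,7]$. By \eqref{eq:eigen}, its weighted degrees are $a_v(y)=a_v(1-t\delta_v/2)$. For $\gamma>0$, formula \eqref{eq:vertexform} yields
\[
P_{E(H)}(\gamma y)=m(3\gamma^2p-2\gamma^3q),
\]
where
\begin{align*}
p&=\E\big[(1+t\delta)(1-t\delta/2)\big]=1-\tfrac12t^2M_2,\\
q&=\E\big[(1+\delta)(1+t\delta)(1-t\delta/2)^2\big]=1-\tfrac34t^2(M_2+M_3)+\tfrac14t^3(M_3+M_4).
\end{align*}
Note that $p>0$, since $y$ is positive. Taking $\gamma=p^{-1/2}$ and using $P_{E(H)}(\gamma y)\le m$, we get $q\ge p^{3/2}$. Also $(1-r)^{3/2}\ge1-\frac32r+\frac38r^2$ for $0\le r\le1$. With $r=\frac12t^2M_2$ and $t\neq0$, these two inequalities simplify to
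\[
(t-3)M_3+tM_4\ge\tfrac38t^2M_2^2 .
\]
The choices $t=7$ and $t=-\frac72$ give
\[
4M_3+7M_4\ge\tfrac{147}8M_2^2\qquad\text{and}\qquad-\tfrac{13}2M_3-\tfrac72M_4\ge\tfrac{147}{32}M_2^2 .
\]
Adding $13$ times the first to $8$ times the second, we obtain $63M_4\ge\frac{2205}8M_2^2$. This is the assertion.
\end{proof}

Lemma~\ref{lem:moments} asks for $\delta$ to be concentrated on a small set, whereas \eqref{eq:eigen} spreads every large value of $\delta$ over a neighbourhood. Only $\delta=0$ meets both requirements.

\begin{theorem}\label{thm:regular}
Let $(H,x)$ be an optimal pair with $m\ge\frac54$. Then $a_v=1$ for every vertex $v$.
\end{theorem}

\begin{proof}
Suppose that $M:=\max_v|\delta_v|>0$, and choose $z$ with $|\delta_z|=M$. We first prove that
\begin{equation}\label{eq:spread}
\E|\delta|\ge\frac M3 .
\end{equation}
Let $\delta^+$ and $\delta^-$ be the positive and negative parts of $\delta$. Since $\E\,\delta=0$, we have
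\[
m\,\E|\delta|=\sum_vx_va_v\delta_v^+=\sum_vx_va_v\delta_v^- .
\]

\textbf{Case 1:} $\delta_z=-M$. Then $M<\frac17$. By \eqref{eq:eigen} and the convexity of $r\mapsto(1+r)r$,
\[
m\,\E|\delta|\ge\sum_{v\sim z}x_v(1+\delta_v)\delta_v\ge(1-M)\Big(1+\frac M2\Big)\frac M2\ge\frac{45}{98}M .
\]

\textbf{Case 2:} $\delta_z=M$. Let $\varepsilon=\max_v\delta_v^-$, so that $\varepsilon\le M$ and $\varepsilon<\frac17$. By \eqref{eq:eigen},
\[
m\,\E|\delta|\ge(1-\varepsilon)\sum_{v\sim z}x_v\delta_v^-\ge(1-\varepsilon)(1+M)\frac M2\ge(1-\varepsilon^2)\frac M2\ge\frac{45}{98}M .
\]
Since $m<\frac43$ and $\frac34\cdot\frac{45}{98}>\frac13$, inequality \eqref{eq:spread} holds in both cases.

Now let $\eta=|\delta|/M$ and $w=\E\,\eta^2$. As $0\le\eta\le1$,
\[
3-25\eta+54\eta^2-32\eta^4=(4\eta-1)^2(1-\eta)(2\eta+3)\ge0 .
\]
We have $\E\,\eta\ge\frac13$ by \eqref{eq:spread}, and $\E\,\eta^4\ge\frac{35}8w^2$ by Lemma~\ref{lem:moments}. Taking expectations therefore gives
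\[
140w^2-54w+\frac{16}3\le0 .
\]
This is impossible, since the discriminant $2916-\frac{8960}3$ is negative.
\end{proof}

\section{The sharp bound for strong cliques}\label{sec:main}

Regularity allows us to apply Theorem~\ref{thm:CGTT}.

\begin{lemma}\label{lem:pentagon}
Let $(H,x)$ be an optimal pair with $m\ge\frac54$. Then $m=\frac54$, and $H$ is a blow-up of $C_5$ in which every class has weight $\frac12$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $H$. By Theorem~\ref{thm:regular}, $Ax=\mathbf 1$. Rational points are dense in the solution set of this system, so it has a positive rational solution $y$. Moreover,
\[
2m=x^\top\mathbf 1=x^\top Ay=\mathbf 1^\top y .
\]
Choose an even integer $D\ge2$ such that $Dy$ is integral, and replace each vertex $v$ by a class of size $Dy_v$. The resulting graph is $D$-regular and $2K_2$-free, hence connected, and it has $mD^2$ edges. By Theorem~\ref{thm:CGTT}, $m=\frac54$ and this graph is a blow-up of $C_5$. Identifying vertices with equal neighbourhoods shows that $H$ is also a blow-up of $C_5$. Its class weights satisfy $X_{i-1}+X_{i+1}=1$ for $i\in\mathbb Z_5$, so all of them equal $\frac12$.
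\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a non-empty strong clique of a graph $G$. Then $P_K(x)\le\frac54$ for every weighting $x$, and
\begin{equation}\label{eq:main}
|K|\le\frac5{16}\,\sigma(K)^2 .
\end{equation}
Equality holds in \eqref{eq:main} if and only if $K$ is the edge set of a component of $G$ that is a balanced blow-up of $C_5$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:reduce}, \ref{lem:stationary} and~\ref{lem:pentagon} give $P_K\le\frac54$, and \eqref{eq:main} follows from \eqref{eq:constant}. A component that is a blow-up of $C_5$ with classes of size $t$ has $|K|=5t^2$ and $\sigma(K)=4t$, so it attains equality.

For the converse, assume that equality holds, so that $\max P_K=\frac54$. Given a maximiser $x$, call a vertex \emph{active} if it lies on an edge $e\in K$ with $x_e>0$. No inactive vertex of positive weight is adjacent to an active vertex, since setting its weight to zero would increase $P_K$. We may thus set all inactive weights to zero without changing $P_K$ or the weighted degrees of the active vertices.

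We claim that, for every maximiser, all edges of $G$ between active vertices belong to $K$. Whenever this holds, Lemma~\ref{lem:pentagon} shows that the active vertices induce a blow-up of $C_5$ with classes of weight $\frac12$.

Suppose that $x$ is a counterexample with smallest support, and let $uv\in E\setminus K$ join two active vertices. By Lemma~\ref{lem:convex}, $P_K(x^t)$ is constant, and so \eqref{eq:coefficient} vanishes. Let $x'$ and $x''$ be the maximisers obtained by placing the whole weight $x_u+x_v$ on $u$ and on $v$, respectively. Both have smaller support, so both satisfy the claim. Choose $p$ with $up\in K$ and $x_p>0$. Since \eqref{eq:coefficient} vanishes, $p\nsim v$. The vertices $u$ and $p$ are active for $x'$, whence $a_p(x')=1$ and $x_u+x_v\le\frac12$. Thus $p$ has a neighbour in $\supp x'$ other than $u$, and the edge to this neighbour lies in $K$. It follows that $p$ is active for $x''$, and so $a_p(x'')=1$. But $a_p(x'')=1-x_u-x_v<1$. This contradiction proves the claim.

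By \eqref{eq:constant}, the constant weighting $\frac2{\sigma(K)}\mathbf 1$ is a maximiser. Its active vertices are the endpoints of the edges of $K$, and they have no other neighbours. By the claim, they form a component with edge set $K$, and this component is a blow-up of $C_5$. Its classes have equal weight, and therefore equal size.
\end{proof}

Since $\sigma(K)\le\theta(G)\le2\Delta(G)$, the Ore-degree bound is immediate.

\begin{corollary}\label{cor:ore}
Every graph $G$ with at least one edge satisfies
\[
\omega_2(L(G))\le\frac5{16}\,\theta(G)^2\le\frac54\,\Delta(G)^2 .
\]
For connected $G$, the first inequality is an equality if and only if $G$ is a balanced blow-up of $C_5$. In particular, it is attained for every Ore-degree divisible by $4$.
\end{corollary}

The averaged form also has a spectral consequence. Let $q_1(G)$ be the largest signless Laplacian eigenvalue of $G$. The bound of~\cite{ACKJT} for powers of line graphs gives $\omega_2(L(G))\le\frac12q_1(G)^2-q_1(G)+1$ for connected $G$. When $L(G)^2$ is complete, we obtain the optimal leading coefficient.

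\begin{corollary}
Let $G$ be a connected graph with at least one edge and $\diam(L(G))\le2$. Then
\[
|E(G)|\le\frac5{16}\,q_1(G)^2,
\]
with equality if and only if $G$ is a balanced blow-up of $C_5$.
\end{corollary}

\begin{proof}
The line graph has spectral radius $q_1(G)-2$ and average degree $\sigma(E(G))-2$. Hence $\sigma(E(G))\le q_1(G)$, with equality when $G$ is regular. Now apply Theorem~\ref{thm:main} with $K=E(G)$.
\end{proof}

Our results concern cliques, and they do not settle the colouring conjectures of Erd\H{o}s--Ne\v{s}et\v{r}il and Chen--Huang--Yu--Zhou. Corollary~\ref{cor:ore} does not recover the lower-order term for odd $\Delta$ or the extension to multigraphs in~\cite{LQYS}. Finally, we have obtained the constant $\frac5{16}$ without proving the bipartite conjecture of Faron and Postle. Theorem~\ref{thm:nopent} gives $\frac9{32}$ in place of their $\frac14$, and the half graphs show that any further improvement must use more than the average Ore-degree.

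\end{document}
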